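# Extreme points of the Herglotz class on the polydisc and the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1970 Rudin asked for the extreme points of the set of normalized holomorphic functions with positive real part on the polydisc. We prove that they form a dense $G_\delta$ set in every dimension $d\ge2$, and that the same is true on the ball. We also determine which functions on the polydisc with rational inner Cayley transform are extreme, answering a question of Knese. Both parts of Knese's conjectured classification turn out to be false. The proofs use Clark measures carried by level sets.

## 1. Introduction

Let $\Omega$ be the polydisc $\mathbb D^d$ or the unit ball $\mathbb B\subset\mathbb C^d$, and let
$$\mathcal P=\mathcal P(\Omega)=\{f\in \mathrm{Hol}(\Omega):\ \operatorname{Re}f>0,\ f(0)=1\}.$$
With the topology of locally uniform convergence, $\mathcal P$ is compact, convex and metrizable. For $d=1$ its extreme points are the functions $(1+\alpha z)/(1-\alpha z)$ with $\alpha\in\mathbb T$, and this gives the Herglotz formula. In his 1970 ICM address, Rudin [R1] asked for the extreme points of $\mathcal P(\mathbb D^d)$.

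We need some notation for rational functions. Let $\Pi_n$ be the space of polynomials of multidegree at most $n=(n_1,\dots,n_d)$, and put $\tilde r(z)=z^n\overline{r(1/\bar z)}$ for $r\in\Pi_n$. The functions $f\in\mathcal P(\mathbb D^d)$ whose Cayley transform $(f-1)/(f+1)$ is rational inner are
$$f=\frac{p+\tilde p}{q},\qquad q=p-\tilde p, \tag{1}$$
where $p\in\Pi_n$ has no zeros in $\mathbb D^d$, $p$ and $\tilde p$ are coprime, and $\tilde p(0)=0$ [R2, Theorem 5.2.5]. For $d=2$, $p$ is called *saturated* if $p$ and $\tilde p$ have $2n_1n_2$ common zeros on $\mathbb T^2$, counted with multiplicity.

### Previous results

- Forelli [F1, F2] proved that the Cayley transform of an extreme point is irreducible. He also found explicit extreme points on the ball, built from monomials and from $\sum z_j^2$; see also [M3]. The monomial examples show that the set of extreme points is not closed.
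- McDonald constructed an extreme point with absolutely continuous boundary measure [M2]. He also showed that the face generated by a function (1) is finite dimensional, and described it by a nonlinear stability condition [M1].
- Nedic and Saksman [NS] described the extreme measures carried by hyperplanes in the half-plane model.
- Knese [K] asked which functions (1) are extreme. For $d=2$ he proved that $f$ is extreme if $p$ is saturated and $q$ is irreducible. He conjectured the converse and proved it in bidegree $(1,1)$.

### New results

**Theorem A.** *Let $d\ge2$ and let $\Omega$ be $\mathbb D^d$ or $\mathbb B$. The extreme points of $\mathcal P(\Omega)$ form a dense $G_\delta$ subset of $\mathcal P(\Omega)$. On the polydisc, moreover:*

*(a) The extreme points of the form (1) are dense.*

*(b) If $F_0\in\mathcal P$ and $\inf\operatorname{Re}F_0>0$, then every Taylor polynomial of $F_0$ at $0$ is a Taylor polynomial of an extreme point.*

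For $f$ as in (1), define
$$\Lambda=\{\zeta\in\mathbb T^d:\ p(\zeta)=\tilde p(\zeta)\neq0\},\qquad V=\{r\in\Pi_n:\ r/p\text{ is bounded on }\Lambda\}.$$
When $d=2$ and $n_1,n_2\ge1$, regard $\Pi_n$ as the space of sections of $\mathcal O(n_1,n_2)$ on $\mathbb P^1\times\mathbb P^1$, and let $C$ be the curve $\{q=0\}$. Let $X$ be obtained from $C$ by normalizing only the singular points that lie on $\mathbb T^2$. Let $D$ be the Cartier divisor on $X$ cut out by $p$ away from $\mathbb T^2$. Thus $D$ consists of the common zeros of $p$ and $\tilde p$ off the torus, and $p$ is saturated exactly when $D=0$.

**Theorem B.** *Let $f$ be as in (1).*

*(a) For every $d$, the smallest face of $\mathcal P(\mathbb D^d)$ containing $f$ has real dimension $\dim_{\mathbb C}V-2$. Hence $f$ is extreme if and only if $V=\operatorname{span}\{p,\tilde p\}$.*

*(b) If $d=2$ and $n_1,n_2\ge1$, this dimension equals $h^0(X,\mathcal O(D))-1$.*

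*(c) If in addition $C$ has no singular point on $\mathbb T^2$, then $f$ is extreme if and only if $D$ imposes independent conditions on $\Pi_{(n_1-2,n_2-2)}$.*

Knese's theorem is the case of (b) in which $D=0$ and $C$ is irreducible.

**Theorem C.** *Knese's conjecture holds when $\min(n_1,n_2)=1$, but both of its conclusions fail in general. There is an extreme point of bidegree $(2,2)$ with $q$ reducible, and one of bidegree $(3,2)$ with $p$ not saturated.*

We do not parametrize all extreme points. Theorem A shows that they are generic, so no proper closed family of kernels in $\mathcal P$ can give a Herglotz formula with probability measures.

### Method

Arora, Bickel, Liaw and Sola [ABLS], building on [Do, ABBCS], study a rational inner function by passing to its Clark measure on a level set, and return to the bidisc by a weighted Cauchy transform. We apply this idea to convexity. Confining a Clark measure to a level set defines a *face* of $\mathcal P$, and the functions in that face satisfy linear identities. Theorem B computes these faces. For Theorem A we choose level sets whose identities, in the limit, single out a prescribed function.

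## 2. A convexity lemma

A closed face of $\mathcal P$ is the closed convex hull of its extreme points, and these are extreme in $\mathcal P$. The extreme points of a compact metrizable convex set form a $G_\delta$ set [P]. So for the first assertion of Theorem A only density needs proof.

**Lemma 1.** *Let $\mathcal K$ be a compact metrizable convex subset of a locally convex space. Suppose $S_k\subset\mathcal K$, $x_k\in\overline{\operatorname{conv}}\,S_k$ and $x_k\to x$. Let $S$ be the closed set of all cluster points of sequences $s_k\in S_k$. Then $x\in\overline{\operatorname{conv}}\,S$. Consequently $x$ is the barycenter of a probability measure on $S$, and if $x$ is extreme in a closed convex set containing $S$, then $x\in S$.*

*Proof.* Given a continuous real linear functional $\ell$, choose $s_k\in S_k$ with $\ell(s_k)\ge\ell(x_k)-1/k$. Then $\max_S\ell\ge\ell(x)$, and Hahn–Banach gives the first claim. The others are the integral form of the Krein–Milman theorem and Milman's converse [P, §1]. ∎

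## 3. Theorem A for the polydisc

Write $\hat\sigma(\kappa)=\int\zeta^{-\kappa}d\sigma$, and call $\kappa\in\mathbb Z^d$ *mixed* if it has both a positive and a negative coordinate. The formula
$$f(\zeta)=1+2\sum_{\kappa\ge0,\ \kappa\ne0}\hat\sigma(\kappa)\zeta^\kappa$$
identifies $\mathcal P$, affinely and homeomorphically, with the probability measures on $\mathbb T^d$ whose mixed coefficients vanish [R2, Chapter 2]. Here $\sigma$ is the Clark measure of $(f-1)/(f+1)$ at the value $1$. Let $dm$ denote Haar probability measure on any torus.

Write $\zeta=(z,w)$ with $z\in\mathbb C^{d-1}$. Call a polynomial $F\in\mathcal P$ *admissible* if $u=\operatorname{Re}F>0$ on $\mathbb T^d$, $F$ has degree $L\ge1$ in $w$, and the coefficient of $w^L$ is a nonzero constant. Admissible polynomials are dense in $\mathcal P$: dilate, truncate, and add a small multiple of a high power of $w$. Fix one.

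**Step 1: measures on level sets.** For $z\in\mathbb T^{d-1}$, let $B(z,\cdot)$ be the outer function with modulus $u(z,\cdot)$ and $B(z,0)>0$. Since $\log u$ is smooth, $B$ and $1/B$ are smooth on $\mathbb T^d$. Both have only nonnegative frequencies in $w$. Rescaled Fejér means give trigonometric polynomials $B_k$, also with nonnegative frequencies in $w$, such that $B_k\to B$ uniformly and $|B_k|\le u$.

Choose integers $N_k\to\infty$ such that $u$ and $B_k$ have spectrum in $(-N_k,N_k)^d$. Put $\mathbf 1=(1,\dots,1)$ and $\mathbf e=(1,\dots,1,0)$. Let $m_k$ be Haar probability measure on the subgroup
$$H_k=\{\zeta\in\mathbb T^d:\zeta^{3N_k\mathbf 1}=1\},$$
and define
$$\sigma_k=\big(u+\operatorname{Re}(\zeta^{2N_k\mathbf e}B_k)\big)\,m_k .$$
The density is nonnegative, has constant term $1$, and has spectrum in $\pm[0,3N_k)^d$. Translating this set by multiples of $3N_k\mathbf 1$ produces no mixed index. Hence $\sigma_k\in\mathcal P$, and
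$$\hat\sigma_k(\kappa)=\hat u(\kappa)\qquad(\|\kappa\|_\infty<N_k). \tag{2}$$

Thus $\sigma_k$ lies in the closed face $\mathcal F_k$ consisting of the elements of $\mathcal P$ supported on $H_k$. Every $\nu\in\mathcal F_k$ satisfies
$$\hat\nu(\kappa)=\hat\nu(\kappa-3N_k\mathbf 1). \tag{3}$$
If $f$ corresponds to $\nu$, then (3) and the vanishing of mixed coefficients give $(1-\zeta^{3N_k\mathbf 1})f\in\Pi_{3N_k\mathbf 1}$. Since $\nu$ is singular, $f$ is of the form (1).

**Step 2: a limit in one more variable.** Let $T_k\nu$ be the image of $\nu$ under $\zeta\mapsto(\zeta,\zeta^{2N_k\mathbf e})\in\mathbb T^d\times\mathbb T$. Then
$$\widehat{T_k\nu}(\kappa,l)=\hat\nu(\kappa+2N_kl\,\mathbf e).$$
Take $\nu=\sigma_k$ and fix $(\kappa,l)$. For large $k$, the last coordinate shows that no nonzero translate by a multiple of $3N_k\mathbf 1$ contributes to this coefficient. Therefore
$$T_k\sigma_k\to\tau_0:=\big(u(\zeta)+\operatorname{Re}(tB(\zeta))\big)\,dm(\zeta)\,dm(t)\quad\text{weak}^*.$$

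Let $\mathcal Q$ be the compact convex set of probability measures $\tau$ on $\mathbb T^{d+1}$ such that

1. $\hat\tau(\kappa,0)=0$ when $\kappa$ is mixed;
2. $\hat\tau(\kappa,1)=0$ when $\kappa_d<0$;
3. $\hat\tau(\kappa,l)=0$ when $l\ge2$.

If $\nu_k\in\mathcal F_k$, every cluster point of $T_k\nu_k$ lies in $\mathcal Q$. The first condition is clear. For the second, $\kappa+2N_k\mathbf e$ is eventually mixed. For the third, use (3): the index $\kappa+2N_kl\mathbf e-3N_k\mathbf 1$ is eventually mixed.

**Step 3: $\tau_0$ is extreme in $\mathcal Q$.** We adapt the outer function argument of de Leeuw and Rudin [dLR]. Suppose $\tau\in\mathcal Q$ and $\tau\le2\tau_0$. By condition 3, $\tau$ has a density $v(\zeta)+\operatorname{Re}(tA(\zeta))$ with $v$ and $A$ bounded. For almost every $\zeta$,
$$0\le v+\operatorname{Re}(tA)\le2\big(u+\operatorname{Re}(tB)\big)\qquad\text{for all }t\in\mathbb T .$$
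The right side vanishes at $t_0=-u/B\in\mathbb T$. So the middle expression attains its minimum $0$ at $t_0$, which forces $t_0A=-v$. Hence
$$h:=v/u=A/B .$$

The function $h$ is real, and by condition 2 it has only nonnegative frequencies in $w$. It therefore depends only on $z$. The coefficient of $w^L$ in $v=hu$ is a nonzero constant times $h(z)$. By condition 1, $h$ has spectrum in the nonnegative orthant. Being real, $h$ is constant, and so $\tau=\tau_0$.

**Step 4: conclusion.** Apply Lemma 1 with $S_k=T_k(\operatorname{ext}\mathcal F_k)$. Along a subsequence there are $\nu_k\in\operatorname{ext}\mathcal F_k$ with $T_k\nu_k\to\tau_0$. Projecting to $\mathbb T^d$ gives $\nu_k\to u\,dm$. This proves density and (a).

For (b), let $\mathcal X\subset\mathcal P$ be the compact set of functions with the given Taylor polynomial. Admissible polynomials in $\mathcal X$ are dense in $\mathcal X$. Indeed, given $f\in\mathcal X$, first pass to $(1-\eta)f+\eta F_0$, whose real part has a positive lower bound. Then dilate, restore the Taylor polynomial by a small polynomial correction, truncate, and add a small multiple of a high power of $w$.

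Fix a metric on $\mathcal P$. Let $U_\varepsilon$ be the open set of points that are not midpoints of two elements of $\mathcal P$ at distance at least $\varepsilon$. Let $F\in\mathcal X$ be admissible. By (2), $\sigma_k\in\mathcal X$ for large $k$. If $\sigma_k=(\nu_k+\nu_k')/2$ with $\nu_k,\nu_k'\in\mathcal P$, then both measures lie in $\mathcal F_k$, and Steps 2 and 3 show that both tend to $u\,dm$. So $\sigma_k\in U_\varepsilon$ for large $k$.

Thus each $U_\varepsilon\cap\mathcal X$ is dense in $\mathcal X$. By Baire's theorem, $\mathcal X$ meets $\bigcap_jU_{1/j}=\operatorname{ext}\mathcal P$. ∎

## 4. Theorem A for the ball

Let $\mathcal E$ be the closure of $\operatorname{ext}\mathcal P(\mathbb B)$. We now obtain faces by confining the Clark measures of restrictions to analytic discs.

### 4.1. A family of discs

Let $K\ge2$ be an integer. For small $\beta>0$, the function
$$\omega(t)=(1-t^2)^{K/2}+\beta t,\qquad 0\le t\le1,$$
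has a unique maximum point $\epsilon\in(0,1)$. The maximum is nondegenerate, and $\epsilon\to0$ as $\beta\to0$. Fix $\beta=\beta_K$ so that $\epsilon\le K^{-K}$. Put $r=\sqrt{1-\epsilon^2}$ and
$$\gamma(\lambda)=(r\lambda,\epsilon\lambda^K,0,\dots,0),\qquad \psi(z)=\frac{z_1^K+\beta z_2}{\omega(\epsilon)},\qquad h(z)=z_2-\epsilon(z_1/r)^K .$$
Then $\psi(\gamma(\lambda))=\lambda^K$. The curve $\gamma(\mathbb C)=\{h=z_3=\dots=z_d=0\}$ meets the sphere in $\Gamma=\gamma(\mathbb T)$. For some $c=c_K>0$,
$$|\psi(z)|\le1-c\operatorname{dist}(z,\Gamma)^2\qquad(z\in\overline{\mathbb B}). \tag{4}$$

To see this, write $\omega(\epsilon)(1-|\psi|)$ as
$$\big[\omega(\epsilon)-\omega(|z_2|)\big]+\big[(1-|z_2|^2)^{K/2}-|z_1|^K\big]+\big[|z_1|^K+\beta|z_2|-|z_1^K+\beta z_2|\big].$$
The three terms are nonnegative, and they vanish together only on $\Gamma$. Near $\Gamma$ they dominate positive multiples of $(|z_2|-\epsilon)^2$, of $1-|z_1|^2-|z_2|^2$, and of the squared angle between $z_1^K$ and $z_2$, respectively. This gives (4).

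**Lemma 2.** *Let $G$ be holomorphic on $\mathbb B$ with positive real part. If the Herglotz measure of $G\circ\gamma$ has finite support, then at $\gamma(\lambda)$, for every $\lambda\in\mathbb D$,*
$$\epsilon\,\partial_1G=r\lambda^{K-1}\partial_2G,\qquad \partial_3G=\dots=\partial_dG=0. \tag{5}$$

*Proof.* Let $Y(\lambda)$ be $(\epsilon,-r\lambda^{K-1},0,\dots,0)$ or one of the last $d-2$ coordinate vectors. Put $\delta=1-|\lambda|$. Then $\langle Y,\gamma\rangle=O(\delta)$ and $1-|\gamma|^2\ge r^2\delta$. So there is $c'>0$ such that $\gamma+tY\in\mathbb B$ for $|t|<c'\sqrt\delta$. The Schwarz lemma in $t$ gives
$$\Big|\sum_iY_i(\lambda)\,\partial_iG(\gamma(\lambda))\Big|\le\frac{2\operatorname{Re}G(\gamma(\lambda))}{c'\sqrt\delta}.$$
Near a closed arc disjoint from the finite support, the numerator is $O(\delta)$. The sum on the left is holomorphic in $\lambda$ and tends to $0$ on that arc. It therefore vanishes identically. ∎

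### 4.2. Forcing critical lines

A *line* will mean a set $L=(ae+\mathbb Cv)\cap\mathbb B$, where $a\in\mathbb D$ and $e,v$ are orthonormal. With this presentation we associate the function
$$y_L(z)=\frac{a-\langle z,e\rangle}{1-\bar a\langle z,e\rangle}.$$
In orthonormal coordinates beginning with $v,e$, put $s=\sqrt{1-|a|^2}$ and
$$\alpha_L(z)=\frac{(sz_1,\ a-z_2,\ sz_3,\dots,sz_d)}{1-\bar az_2}.$$
This is an automorphism of $\mathbb B$, biholomorphic near $\overline{\mathbb B}$. It maps $L$ onto $\mathbb D\times\{0\}$, and its second component is $y_L$.

Fix $M>0$. For holomorphic $\phi:\mathbb B\to\mathbb D$, put
$$H=M\frac{1-\phi}{1+\phi},\qquad [\phi]=\frac{H-i\operatorname{Im}H(0)}{\operatorname{Re}H(0)}\in\mathcal P .$$
The map $\phi\mapsto[\phi]$ is continuous.

**Proposition 3.** *Let $L_1,\dots,L_J$ be lines, and let $\Phi=\Psi\prod_jy_{L_j}^2$ with $\Psi$ holomorphic near $\overline{\mathbb B}$. If $\max_{\overline{\mathbb B}}|\Phi|<1$, then*
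$$[\Phi]\in\overline{\operatorname{conv}}\,\{g\in\mathcal E:\ \nabla g=0\text{ on }L_1\cup\dots\cup L_J\}.$$

*Proof.* For each $K$, choose unitary maps $U_j$ within $1/K$ of the identity such that, with $\alpha_j=\alpha_{L_j}\circ U_j$, the curves $\Gamma_j=\alpha_j^{-1}(\Gamma)$ are pairwise disjoint. This is possible by general position, since the unitary group acts transitively on a sphere of dimension at least $3$. Put
$$\gamma_j=\alpha_j^{-1}\circ\gamma,\qquad\psi_j=\psi\circ\alpha_j,\qquad \Phi_K=\Psi\prod_j(h\circ\alpha_j)^2 .$$
Then $\Phi_K\to\Phi$ uniformly on $\overline{\mathbb B}$. Fix $K$ so large that $\max_{\overline{\mathbb B}}|\Phi_K|<1$.

Near $\overline{\mathbb B}$, let $\mathcal I_j$ be the ideal sheaf generated by the pullbacks of $h,z_3,\dots,z_d$ under $\alpha_j$, and let $Z_j$ be its zero set. For $i\ne j$, the set $Z_i\cap Z_j$ misses the sphere. Its part in $\overline{\mathbb B}$ is therefore a compact analytic subset of $\mathbb B$, and so is finite.

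Choose a finite Blaschke product $b_j$ that vanishes to high order at the images under $\psi_j$ of these points. By the local Nullstellensatz, $b_j\circ\psi_j$ is a section of $\mathcal I_j^2+\prod_{i\ne j}\mathcal I_i^2$ on a slightly larger ball. By Cartan's Theorem B,
$$b_j\circ\psi_j=R_j+A_j$$
there, with $R_j$ a section of $\mathcal I_j^2$ and $A_j$ a section of $\prod_{i\ne j}\mathcal I_i^2$. Define
$$\phi=\Phi_K+\sum_jA_j\psi_j^N .$$
Then $\phi(\gamma_j(\lambda))=b_j(\lambda^K)\lambda^{KN}$ is a nonconstant finite Blaschke product for each $j$.

We claim that $|\phi|\le1$ on $\overline{\mathbb B}$ for large $N$. Put $t=\operatorname{dist}(z,\Gamma_j)^2$. The functions $\Phi_K$, $R_j$ and $A_i$ for $i\neq j$ are all $O(t)$. By (4) there are positive constants $c,c_1$, independent of $N$, with
$$|\phi(z)|\le(1-ct)^N+c_1t .$$
Choose $t_0>0$ with $ct_0<1$ and $c_1t_0\le\frac12$. The right side is convex on $[0,t_0]$, equals $1$ at $0$, and is at most $1$ at $t_0$ for large $N$. So $|\phi|\le1$ on fixed neighborhoods of the curves $\Gamma_j$. Off these neighborhoods, $\phi\to\Phi_K$ uniformly as $N\to\infty$. This proves the claim.

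Choose $N=N_K$ so large that the resulting functions $\phi_K$ map $\mathbb B$ into $\mathbb D$ and tend to $\Phi$ locally uniformly. Let $\mathcal F_K$ be the set of $g\in\mathcal P$ such that, for each $j$, the Herglotz measure of $g\circ\gamma_j$ is supported on the finite level set $\{\lambda\in\mathbb T:\phi_K(\gamma_j(\lambda))=-1\}$. This is a closed face containing $[\phi_K]$. By Lemma 1, it suffices to show that every cluster point $g$ of a sequence $g_K\in\operatorname{ext}\mathcal F_K$ satisfies $\nabla g=0$ on each $L_j$.

The functions $G_K=g_K\circ\alpha_j^{-1}$ satisfy (5), and along a subsequence they converge to $G=g\circ\alpha_{L_j}^{-1}$. Also $\gamma(\lambda)\to(\lambda,0)$. By (5), $(\partial_1G_K)\circ\gamma$ vanishes to order at least $K-1$ at $0$, so $\partial_1G(\lambda,0)\equiv0$. Since $\epsilon\lambda^{1-K}\to0$ for each $\lambda\ne0$, (5) also gives $\partial_2G(\lambda,0)\equiv0$. The remaining derivatives vanish directly by (5). ∎

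### 4.3. Connecting lines

**Lemma 4.** *Let $\eta>0$. Any finite union of lines can be made connected by adding finitely many lines whose parameters satisfy $0\le a_i<1$ and $\sum_i(1-a_i)<\eta$.*

*Proof.* It suffices to connect two lines. For $s<1$ close to $1$, they contain points $sx$ and $sx'$ with $|x|=|x'|=1$. Since $2d-2\ge2$, there is a unit vector $x''\ne\pm x,\pm x'$ such that $\langle x,x''\rangle$ and $\langle x',x''\rangle$ are real. Divide the great circle arcs from $x$ to $x''$ and from $x''$ to $x'$ into $l$ equal parts each.

Consecutive division points $\xi,\xi'$ have real inner product, so $\xi+\xi'\perp\xi-\xi'$. The line through $s\xi$ and $s\xi'$ therefore has parameter $a=s|\xi+\xi'|/2\ge s\cos(\pi/2l)$. Thus
$$\sum_i(1-a_i)\le2l\big(1-s\cos(\pi/2l)\big).$$
Choose $l$ large, and then $s$ close to $1$. ∎

For the added lines we have
$$|1-y_{L_i}(z)|\le\frac{2(1-a_i)}{1-|z|}. \tag{6}$$

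### 4.4. Proof of density

It suffices to show that $\mathcal E$ contains every polynomial $F\in\mathcal P$ with $\operatorname{Re}F>0$ on $\overline{\mathbb B}$. Take $M>\max_{\overline{\mathbb B}}|F|$ and put $\Phi=(M-F)/(M+F)$. Then $[\Phi]=F$, and $0<|\Phi|<1$ on $\overline{\mathbb B}$.

Let $e_1,\dots,e_m$ be unit vectors, no two proportional. We will find $g\in\mathcal E$ that agrees with $F$ on every disc $\mathbb De_j$. Letting the $e_j$ run through a dense sequence in the sphere, compactness of $\mathcal E$ then gives $F\in\mathcal E$.

Put $\varphi_j(\lambda)=\Phi(\lambda e_j)$. Carathéodory's approximation theorem, applied to $\sqrt{\varphi_j}$, gives finite Blaschke products $b_{j,k}$ with $b_{j,k}^2\to\varphi_j$ locally uniformly. We may take them nonconstant and with simple zeros. Define
$$\Theta_k(z)=\Phi(z)\prod_{j=1}^m\frac{b_{j,k}(\langle z,e_j\rangle)^2}{\varphi_j(\langle z,e_j\rangle)} .$$
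These functions are holomorphic near $\overline{\mathbb B}$, and they tend to $\Phi$ locally uniformly in $\mathbb B$.

Moreover $\limsup_k\max_{\overline{\mathbb B}}|\Theta_k|\le1$. Indeed, let $z_k\to z$ in $\overline{\mathbb B}$. If $|\langle z,e_j\rangle|<1$ for all $j$, then $\Theta_k(z_k)\to\Phi(z)$. Otherwise $z\in\mathbb Te_j$ for exactly one $j$. In that case $\Phi(z_k)/\varphi_j(\langle z_k,e_j\rangle)\to1$, $|b_{j,k}|\le1$, and the other factors tend to $1$. So there are positive $s_k\to1$ with $\max_{\overline{\mathbb B}}|s_k\Theta_k|<1$.

For each $j$ and each zero $a$ of $b_{j,k}$, choose a line $(ae_j+\mathbb Cv)\cap\mathbb B$ with $v\perp e_j$. By Lemma 4 with $\eta=1/k$, add lines $L_i$ to obtain a connected union $W_k$. Put
$$\Phi_k=s_k\Theta_k\prod_iy_{L_i}^2 .$$
By (6), $\Phi_k\to\Phi$ locally uniformly. Proposition 3 applies to $\Phi_k$ and all the lines in $W_k$.

Choose $x_k\in W_k$, and put $F_k=[\Phi_k]$ and
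$$S_k=\{(g,g(x_k)):\ g\in\mathcal E,\ \nabla g=0\text{ on }W_k\}.$$
Then $(F_k,F_k(x_k))\in\overline{\operatorname{conv}}\,S_k$. Since $\Phi_k(x_k)=0$, these pairs converge to $(F,M)$.

Let $\rho(a,b)=|a-b|/|a+\bar b|$ be the pseudohyperbolic distance in the right half-plane. Let $(g,a)\in S_k$. Since $W_k$ is connected, $g\equiv a$ on $W_k$. Hence $g(\lambda e_j)-a$ vanishes at least twice at every zero of $b_{j,k}$, and the Schwarz lemma gives
$$\rho(g(\lambda e_j),a)\le|b_{j,k}(\lambda)|^2 .$$
Taking $\lambda=0$ shows that $a$ lies in a compact disc in the half-plane, independent of $k$.

By Lemma 1, $(F,M)$ is the barycenter of a probability measure on pairs $(g,a)$ with $g\in\mathcal E$ and
$$\rho(g(\lambda e_j),a)\le|\varphi_j(\lambda)|=\rho(F(\lambda e_j),M)\qquad(\lambda\in\mathbb D,\ 1\le j\le m). \tag{7}$$

Closed $\rho$-discs are Euclidean discs, so their boundary points are extreme. At $\lambda=0$, (7) puts $a$ in the disc $\{\rho(1,\cdot)\le\rho(1,M)\}$. The mean of $a$ is the boundary point $M$, so $a=M$ on the support of the measure. Now (7) puts $g(\lambda e_j)$ in a disc whose boundary contains its mean $F(\lambda e_j)$. Hence every $g$ in the support agrees with $F$ on all the discs $\mathbb De_j$. This completes the proof of Theorem A. ∎

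## 5. Proof of Theorem B

Call $\zeta\in\mathbb T^d$ *good* if $p(\lambda\zeta)\ne0$ for all $\lambda\in\mathbb T$. The zeros of $p$ on $\mathbb T^d$ are common zeros of the coprime polynomials $p$ and $\tilde p$, so they form a set of real dimension at most $d-2$. Hence good points are dense.

For good $\zeta$, the function $(\tilde p/p)(\lambda\zeta)$ is a Blaschke product of degree $|n|=\sum n_i$. So $q(\lambda\zeta)$ has $|n|$ simple zeros $\lambda_j$, all on $\mathbb T$, and Clark's formula reads
$$f(\lambda\zeta)=\sum_ja_j\frac{\lambda_j+\lambda}{\lambda_j-\lambda},\qquad a_j=\left|\frac{p(\lambda\zeta)}{\partial_\lambda\, q(\lambda\zeta)}\right|_{\lambda=\lambda_j}>0,\qquad\sum_ja_j=1. \tag{8}$$

**Lemma 5.** *Let $v=\tilde v\in\Pi_n$. Then $v/p$ is real on $\Lambda$. Moreover, $\operatorname{Re}(v/q)\ge0$ on $\mathbb D^d$ if and only if $v/p\ge0$ on $\Lambda$.*

*Proof.* On $\Lambda$ we have $\overline{v/p}=\tilde v/\tilde p=v/p$. Since $\tilde q=-q$, the function $v/q$ is purely imaginary on the torus away from its poles. Comparing residues with (8) gives, for good $\zeta$,
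$$\frac vq(\lambda\zeta)=ib(\zeta)+\sum_ja_j\,\frac{v}{2p}(\lambda_j\zeta)\,\frac{\lambda_j+\lambda}{\lambda_j-\lambda},\qquad b(\zeta)\in\mathbb R .$$
So this slice has nonnegative real part exactly when $v/p\ge0$ at all the points $\lambda_j\zeta$.

By Hurwitz's theorem, these points are dense in $\Lambda$ as $\zeta$ ranges over good points. This proves necessity. Conversely, nonnegativity on all good slices gives nonnegativity on every torus $s\mathbb T^d$ with $s<1$, and hence on $\mathbb D^d$. ∎

**Part (a).** The direction space of the face of $f$ consists of the functions $g$ with $f\pm tg\in\mathcal P$ for some $t>0$. We use McDonald's theorem ([M1], reproved in [K, §2]):

> Every such $g$ equals $v/q$ for some $v=\tilde v\in\Pi_n$ with $v(0)=0$.

For such $v$, Lemma 5 shows that $f\pm tv/q\in\mathcal P$ if and only if $t|v/p|\le2$ on $\Lambda$. So the direction space is isomorphic to
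$$\{v\in V:\ v=\tilde v,\ v(0)=0\}.$$
Reflection is a conjugate-linear involution of $V$, so its fixed space has real dimension $\dim_{\mathbb C}V$. This fixed space contains $p+\tilde p$ and $iq$, whose values at $0$ are $p(0)$ and $ip(0)$. The condition $v(0)=0$ therefore has real codimension $2$.

**Part (b).** The coefficient of $z^n$ in $q$ is $-\overline{p(0)}\neq0$, so $C$ contains no line at infinity. Good slices have simple zeros, so $C$ is reduced.

Near a point of $C\cap\mathbb T^2$, use coordinates $(z_1,z_2)=(\lambda,\lambda\xi)$, and let the point be $(\lambda_0,\xi_0)$. No branch of $C$ lies in $\{\xi=\xi_0\}$, because $q(0)\ne0$. For all but finitely many $\xi\in\mathbb T$, the point $(1,\xi)$ is good, so all points of $C$ over $\xi$ belong to $\Lambda$. Hence every branch at $(\lambda_0,\xi_0)$ contains points of $\Lambda$ tending to its center.

A meromorphic function on such a branch is therefore regular at the center if and only if it is bounded on $\Lambda$ nearby. Thus $r\mapsto r/p$ defines a linear map
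$$V\to H^0(X,\mathcal O(D))$$
with kernel $\mathbb Cq$. By (a), it remains to show that this map is onto.

Let $h\in H^0(X,\mathcal O(D))$. Off the torus, $hp$ is a regular section of $\mathcal O_C(n_1,n_2)$. Near $(\lambda_0,\xi_0)$, form the weighted Cauchy transform
$$R(\lambda,\xi)=q(\lambda,\lambda\xi)\sum_j\frac{(hp/\partial_\lambda q)(\lambda_j(\xi),\xi)}{\lambda-\lambda_j(\xi)},$$
where $\lambda_j(\xi)$ are the roots near $\lambda_0$. It is holomorphic for $\xi\ne\xi_0$ near $\xi_0$.

By (8), $|p/\partial_\lambda q|\le1$ at the points of $\Lambda$ considered above, so $p/\partial_\lambda q$ is bounded on each branch. The functions $h$ and $q/(\lambda-\lambda_j(\xi))$ are also bounded. Hence $R$ extends holomorphically across $\xi=\xi_0$, and its restriction to $C$ is $hp$.

So $hp$ is a global section of $\mathcal O_C(n_1,n_2)$. Since $H^1(\mathbb P^1\times\mathbb P^1,\mathcal O)=0$, it is the restriction of some $r\in\Pi_n$. Finally $r\in V$, because $h$ is bounded on $\Lambda$.

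**Part (c).** Here $X=C$, which has arithmetic genus $g=(n_1-1)(n_2-1)$. By adjunction, $H^0(C,\omega_C)=\Pi_{(n_1-2,n_2-2)}$, understood as zero if some $n_i=1$. Riemann–Roch and Serre duality give
$$h^0(\mathcal O(D))-1=\deg D-\big(g-h^0(\omega_C(-D))\big).$$
The quantity in parentheses is the number of independent conditions imposed by $D$. ∎

## 6. Proof of Theorem C

**The positive case.** Suppose $d=2$, $n_1,n_2\ge1$ and $f$ is extreme. We have $\chi(\mathcal O_X)=\chi(\mathcal O_C)+\delta$, where $\delta\ge0$ vanishes only if $X=C$. Theorem B(b) and Riemann–Roch give $1\ge\deg D+\chi(\mathcal O_X)$, that is,
$$\deg D+\delta\le(n_1-1)(n_2-1).$$
If, say, $n_2=1$, it follows that $p$ is saturated and that $C$ has no singular point on $\mathbb T^2$.

If $q$ were reducible, $C$ would contain a line $\{z_1=a\}$, and $a\in\mathbb T$ because the zeros of good slices lie on $\mathbb T$. This line meets the unique component of degree one in $z_2$ in exactly one point. Both components are invariant under $(z_1,z_2)\mapsto(1/\bar z_1,1/\bar z_2)$, so that point lies on $\mathbb T^2$. It is a singular point of $C$, a contradiction.

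**Irreducibility fails.** Take $n=(2,2)$ and $p=2-z^2-w^2$. Then
$$q=2(1-zw)(1+zw),\qquad f=\frac{(1-z^2)(1-w^2)}{1-z^2w^2}.$$
On both curves $w=\pm1/z$ we have $p=2-z^2-z^{-2}$, which has double zeros at $z=1$ and $z=-1$.

Let $r\in V$. The Laurent polynomials $r(z,\pm1/z)$ have exponents in $[-2,2]$ and share these double zeros. So they equal $c_\pm(2-z^2-z^{-2})$ for constants $c_\pm$. In each of them, the coefficient of $z^2$ is the coefficient of $z^2w^0$ in $r$. Hence $c_+=c_-$, and $r-c_+p\in\mathbb Cq$. By Theorem B(a), $f$ is extreme, although $q$ is reducible.

**Saturation fails.** Take $n=(3,2)$ and
$$\begin{aligned}p={}&2100-1728(z^2w+zw)+945(z+z^2w^2)\\&-320(z^3w+w)+54(z^2+zw^2)-(z^3+w^2).\end{aligned}$$
Each expression in parentheses is fixed by reflection. So $\tilde p(0)=0$ and $q=2100(1-z^3w^2)$. The smooth irreducible curve $z^3w^2=1$ is parametrized bijectively by $(t^2,t^{-3})$, $t\neq0$. Expanding gives
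$$p(t^2,t^{-3})=(2-t-t^{-1})^5\,(10+t+t^{-1}). \tag{9}$$
In particular, $p$ and $\tilde p$ are coprime.

The right side of (9) is nonnegative on $\mathbb T$. Apply Lemma 5 to the inner function $z^3w^2$, whose denominator is $1$, with $v=p+\tilde p$. It shows that $f=(p+\tilde p)/q$ belongs to $\mathcal P$. Therefore $p=q(1+f)/2$ has no zeros in $\mathbb D^2$, and $f$ is of the form (1).

By (9), the only common zero of $p$ and $\tilde p$ on $\mathbb T^2$ is $(1,1)$, and its multiplicity is $10$. Since $2n_1n_2=12$, the polynomial $p$ is not saturated.

Let $r\in V$. The exponents of $r(t^2,t^{-3})$ are of the form $2i-3j$ with $0\le i\le3$ and $0\le j\le2$. They lie in $[-6,6]$ and omit $\pm5$. Boundedness of $r/p$ near $t=1$ forces
$$r(t^2,t^{-3})=(2-t-t^{-1})^5\,(at+b+ct^{-1}).$$
The coefficients of $t^5$ and $t^{-5}$ are $10a-b$ and $10c-b$, and both must vanish. So $r-ap$ vanishes on the curve, and $r\in\operatorname{span}\{p,q\}$. By Theorem B(a), $f$ is extreme. ∎
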